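\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Ci}{\mathrm{Cat}_\infty}
\newcommand{\An}{\mathrm{An}}
\newcommand{\coind}{\mathrm{coind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PSh}{PSh}
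\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator*{\colim}{colim}

\title{The terminal theory of $(\infty,\infty)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The inductive, coinductive and Postnikov-complete notions of $(\infty,\infty)$-category are related by localizations that commute with hom-categories. We prove that among all non-trivial localizations of this kind there is a last one. It lies strictly beyond Postnikov completion and inverts exactly the Morita equivalences, which we describe both by iterated presheaves and by approximate condensations. Its objects are the Cauchy complete categories enriched in itself. As a consequence, every non-trivial localization that commutes with hom-categories satisfies the homotopy hypothesis.

We also give universal properties of the coinductive and the Postnikov-complete notion, and we settle the guesses of Ozornova--Rovelli--Walde about $\omega$-completion.
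\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Which notions of $(\infty,\infty)$-category are possible?}

For finite $d$, the established definitions of $(\infty,d)$-category agree \cite{BSP}. For $d=\infty$ they do not. One can pass to the limit along the core functors or along the localization functors, and obtains two different $(\infty,1)$-categories $\Ci=\Ci^R$ and $\Ci^L$. Ozornova, Rovelli and Walde \cite{ORW}, and independently Gepner and Heine \cite{GHe}, showed that the second is a reflective localization of the first. Together with the coinductively complete objects, this gives a chain
\[
  \Ci\ \supsetneq\ \Ci^{\coind}\ \supsetneq\ \Ci^L .
\]
Each step declares more functors to be equivalences. It is natural to ask how far this can go, and whether the process has an end.

The question needs a criterion for when a localization is still a notion of $(\infty,\infty)$-category. Truncating above dimension $17$, for instance, should not count. What distinguishes the three examples from a truncation is that they treat an $(\infty,\infty)$-category and its hom-categories alike. We therefore call a reflective subcategory $\cT\subseteq\Ci$ a \emph{theory} if its reflector $\Lambda$ commutes with hom-categories:
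\[
  \Lambda\bigl(C(x,y)\bigr)\simeq(\Lambda C)(x,y).
\]
Nothing else is required. We do not assume that $\cT$ is accessible, that it contains the homotopy types, or that it has anything to do with finite-dimensional approximation. The \emph{trivial} theory is the one consisting of the terminal object.

\subsection{The last theory via condensation}

Our main theorem identifies every functor that a non-trivial theory can invert. It involves three notions.
\begin{itemize}
\item From a functor $F\colon C\to D$ one can form its \emph{codiagonal} $D\amalg_CD\to D$ and its \emph{homs} $C(x,y)\to D(Fx,Fy)$.
\item Every object is a \emph{$0$-condensate} of every other. An object $v$ is an \emph{$(r+1)$-condensate} of $w$ if there are arrows $i\colon v\to w$ and $p\colon w\to v$ such that $\id_v$ is an $r$-condensate of $pi$.
\item We write $P_0C$ for the classifying space of $C$. We obtain $P_{n+1}C$ by applying $P_n$ to the hom-categories of $C$ and taking enriched presheaves. Thus $P_nC$ is the free presentable $(\infty,n)$-category on $C$.
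\end{itemize}

\begin{mainthm}[Theorems \ref{thm:morita} and \ref{thm:terminal}]\label{thm:A}
For a functor $F\colon C\to D$ of $(\infty,\infty)$-categories, the following are equivalent.
\begin{enumerate}
\item Some non-trivial theory inverts $F$.
\item No finite sequence of codiagonals and homs turns $F$ into a functor with empty source and non-empty target.
\item For all $r$, every object of $D$ is an $r$-condensate of an object in the image of $F$, and the same holds for all iterated homs of $F$.
\item $P_nF$ is an equivalence for all $n$.
\end{enumerate}
The localization at these functors is a non-trivial theory $\Ci^M\subsetneq\Ci^L$, and it is contained in every non-trivial theory.
\end{mainthm}

We call these functors \emph{Morita equivalences}. So every non-trivial theory localizes onto $\Ci^M$, and $\Ci^M$ is the only one that cannot be localized further to another non-trivial theory. Some consequences:
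\begin{itemize}
\item Every non-trivial theory contains the homotopy types, the idempotent complete $(\infty,1)$-categories and Joyal's category $\Theta$ as full subcategories (Corollary \ref{cor:contains}). The homotopy hypothesis thus follows from the axiom on hom-categories.
\item $\Ci^M$ is the category of Cauchy complete categories enriched in $\Ci^M$ (Theorem \ref{thm:fixed}). In particular, Cauchy completeness in Lawvere's sense forces the tower of $(\infty,d)$-localizations to converge.
\item For finite $d$, Morita equivalence is the coarsest non-trivial notion of equivalence of $(\infty,d)$-categories that is compatible with pushouts and homs (Corollary \ref{cor:finite}).
\end{itemize}

\subsection{The known theories revisited}

The two intermediate theories also have universal properties. Call a theory \emph{elementary} if it inverts a functor whenever it inverts its ultrapower; see Section \ref{sec:known}. This holds whenever its equivalences are defined by first-order conditions on arrows. The following table collects the results.

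\begin{center}
\small
\begin{tabular}{c|l|l}
theory & inverts the $\infty$-surjections up to & universal property\\ \hline
$\Ci$ & isomorphisms & largest theory\\
$\Ci^\coind$ & coinductive isomorphisms \cite{ORW} & smallest theory that adds no objects\\
$\Ci^L$ & $n$-isomorphisms, for all $n$ \cite{ORW} & largest elementary theory in $\Ci^\coind$\\
$\Ci^M$ & $n$-condensation, for all $n$ & smallest non-trivial theory
\end{tabular}
\end{center}

Between $\Ci^\coind$ and $\Ci^L$ lies the subcategory $\Ci^\omega$ of $\omega$-complete objects. The two closing questions of \cite{ORW} ask for its reflector $L_\omega$ and for the functors that it inverts. Each comes with a guess: that inverting the $\omega$-isomorphisms once suffices, and that $L_\omega$ inverts the $\infty$-surjections up to $\omega$-isomorphisms. Both guesses fail.

\begin{mainthm}[Theorems \ref{thm:height} and \ref{thm:omega}]\label{thm:B}
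The $\omega$-completion is obtained by inverting the $\omega$-isomorphisms $\omega$ times, and in general no finite number of steps is enough. Neither of the classes of $L_\omega$-equivalences and of $\infty$-surjections up to $\omega$-isomorphisms contains the other. The first class is not closed under homs, so $\Ci^\omega$ is not a theory.
\end{mainthm}

\subsection{Earlier work}

The closest results are the comparisons in \cite{ORW,GHe}, which build on work of Henry--Loubaton \cite{HL} and Loubaton \cite{Lou}. They concern particular localizations, whereas Theorem \ref{thm:A} concerns all theories at once. Goldthorpe \cite{Gol} studies universal properties among fixed points of enrichment and characterizes $\Ci$ as the initial presentable one. A model for our question is the fact that the $\infty$-topos of spaces has no left exact localizations besides the two obvious ones. Closure under codiagonals and homs plays the role that closure under diagonals has in \cite{ABFJ}.

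Condensations are due to Gaiotto and Johnson-Freyd \cite{GJF}, as is the idea that they govern absolute colimits in higher categories. Our $r$-condensates are their notion cut off after $r$ steps, in the manner of the $n$-isomorphisms of \cite{ORW}. Cauchy completion goes back to Lawvere \cite{Law}; see \cite{CCD} for its iteration in finite dimension. We claim no priority for the equivalence of (3) and (4) in finite dimension. The presentable $(\infty,n)$-categories we use are those of Stefanich \cite{Ste} and Aoki \cite{Aok}.

\section{Preliminaries}

\subsection{$\infty$-categories}

We use the terminology of \cite{ORW}. A \emph{category} is an $(\infty,1)$-category, a \emph{$d$-category} is an $(\infty,d)$-category, and an \emph{$\infty$-category} is an object of the core-limit $\Ci$. The category of animae (spaces) is $\An$. We work classically, with the axiom of choice.

The category $\Ci$ is presentable and cartesian closed \cite[\S1.1]{Lou}, and finite cell complexes are compact in it. It is equivalent to the category of categories enriched in $\Ci$ \cite[Theorem A]{Gol}. We may therefore specify an $\infty$-category by its objects, hom-categories and composition. We then tacitly pass to the univalent completion, which does not change the hom-categories.

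The suspension $\Sigma A$ is characterized by the property that the fibre of $\Map(\Sigma A,Z)\to Z^\simeq\times Z^\simeq$ over $(x,y)$ is $\Map(A,Z(x,y))$. We write $L_n\colon\Ci\to\Cat_n$ for the left adjoint of the inclusion, and $|C|=L_0C$. The functor $|{-}|$ preserves finite products.

The homs of $F\colon C\to D$ are denoted by $F_{x,y}$. The \emph{iterated homs} of $F$ are $F$ itself, its homs, their homs, and so on. Given a class of arrows, $F$ is \emph{$\infty$-surjective up to} that class if, for each iterated hom $G\colon A\to B$ and each $b\in B$, there is an arrow $Ga\to b$ in the class.

Every arrow is a \emph{$0$-isomorphism}. An arrow $f$ is an \emph{$(n+1)$-isomorphism} if there are $n$-isomorphisms $\id\to g_+f$ and $fg_-\to\id$ for some $g_\pm$. It is an \emph{$\omega$-isomorphism} if it is an $n$-isomorphism for all $n$. An $\infty$-category is \emph{$\omega$-complete} if its $\omega$-isomorphisms are invertible. We use the following facts from \cite[\S\S4--5]{ORW}.

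\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} There are finite cell complexes $E^{(1)}\subset E^{(2)}\subset\cdots$ with union $E$, where $E^{(1)}$ is the walking arrow. A $k$-arrow is an $n$-isomorphism if and only if it extends to $\Sigma^{k-1}E^{(n+1)}$. It is a \emph{coinductive isomorphism} if it extends to $\Sigma^{k-1}E$.
\item\label{R2} The reflector $L_\coind$ onto $\Ci^\coind$ inverts exactly the $\infty$-surjections up to coinductive isomorphisms. Its unit maps are $\infty$-surjective.
\item\label{R3} The reflector $L$ onto $\Ci^L$ inverts exactly the functors that are $\infty$-surjective up to $n$-isomorphisms for each $n$. These are also the functors inverted by all $L_n$.
\item\label{R4} The objects of $\Ci^L$ are $\omega$-complete, and they include all finite-dimensional $\infty$-categories. An arrow of $C$ is an $\omega$-isomorphism if and only if it becomes invertible in every $L_nC$. Hence $L$-equivalences reflect $\omega$-isomorphisms.
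\end{enumerate}
The criterion in \ref{R4} is stated in \cite{ORW} for $L_nC_{n+1}$, where $C_{n+1}$ is the $(n+1)$-core. This makes no difference: $L_nC_{n+1}\to L_nC$ is an $(n+1)$-surjective functor of $n$-categories, and hence conservative \cite[\S3]{ORW}.

\subsection{Iterated presheaves}

Let $\cV$ be a presentably symmetric monoidal category. We write $\Cat_\cV$ for the category of small $\cV$-categories and $\PSh_\cV(A)$ for the enriched presheaves on $A$. We need the following standard facts.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} A symmetric monoidal left adjoint $Q\colon\cV\to\cV'$ induces a symmetric monoidal left adjoint $Q_*\colon\Cat_\cV\to\Cat_{\cV'}$ \cite{GHa}.
\item\label{E2} The Yoneda embedding is fully faithful and exhibits $\PSh_\cV(A)$ as the free presentable $\cV$-module on $A$. A $\cV$-functor $F$ induces a functor $F_!$, left adjoint to the restriction $F^*$. If $F$ is fully faithful, so is $F_!$ \cite{Hin,Hei}.
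\item\label{E3} The functor $\PSh_\cV\colon\Cat_\cV\to\Mod_\cV(\mathrm{Pr}^L)$ is symmetric monoidal, and $\PSh_{\cV'}(Q_*A)\simeq\cV'\otimes_\cV\PSh_\cV(A)$ naturally in $A$ \cite{RZ}.
\item\label{E4} Let $\mathrm{Pr}^L_{\aleph_1}$ be the category of $\aleph_1$-compactly generated categories and left adjoints that preserve $\aleph_1$-compact objects. If $\cV$ is a commutative algebra in $\mathrm{Pr}^L_{\aleph_1}$, then so is $\Mod_\cV(\mathrm{Pr}^L_{\aleph_1})$ \cite{Ste,Aok}.
\end{enumerate}
In the situation of \ref{E4}, it follows from \ref{E2} that $\PSh_\cV\colon\Cat_\cV\to\Mod_\cV(\mathrm{Pr}^L_{\aleph_1})$ has a right adjoint. It sends a module $N$ to its full $\cV$-subcategory $N^{\aleph_1}$ of $\aleph_1$-compact objects.

\begin{construction}
Put $\cV_0=\An$ and $\cV_{n+1}=\Mod_{\cV_n}(\mathrm{Pr}^L_{\aleph_1})$. We define symmetric monoidal left adjoints $P_n\colon\Ci\to\cV_n$ by
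\[
  P_0C=|C|,\qquad P_{n+1}C=\PSh_{\cV_n}\bigl((P_n)_*C\bigr).
\]
Let $\Gamma_n$ be the right adjoint of $P_n$. Then $\Gamma_0$ is the inclusion of animae and $\Gamma_{n+1}N=(\Gamma_n)_*(N^{\aleph_1})$. A functor is a \emph{Morita equivalence} if it is inverted by all $P_n$.
\end{construction}

\begin{lemma}\label{lem:P}
The functor $\Gamma_n$ is conservative, and $P_n$ factors through $L_n$. If $P_{n+1}F$ is invertible, then so is $P_n(F_{x,y})$ for all $x,y$.
\end{lemma}

\begin{proof}
If $\Gamma_{n+1}g$ is invertible, then $g$ is surjective on $\aleph_1$-compact objects and, by induction, fully faithful on them. So $g$ is invertible. By induction $\Gamma_n$ takes values in $\Cat_n$, which gives the second claim. The last claim holds because the Yoneda embedding is fully faithful.
\end{proof}

\subsection{Theories}

\begin{definition}
A \emph{theory} is a reflective subcategory $\cT\subseteq\Ci$, with reflector $\Lambda$ and unit $\eta$, such that each functor $C(x,y)\to(\Lambda C)(\eta x,\eta y)$ is a reflection into $\cT$. The functors inverted by $\Lambda$ are the \emph{$\cT$-equivalences}.
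\end{definition}

\begin{lemma}\label{lem:criterion}
A reflective subcategory whose equivalences are closed under homs and suspension is a theory.
\end{lemma}

\begin{proof}
Closure under suspension implies that the hom-categories of local objects are local. So the target of $\eta_{x,y}$ is local, and $\eta_{x,y}$ is inverted by the reflector.
\end{proof}

By \ref{R2} and \ref{R3}, this applies to $\Ci^\coind$ and $\Ci^L$. The proof of the main theorem uses only the following properties of a theory.

\begin{definition}
A class $W$ of functors of $\infty$-categories is \emph{hereditary} if, for each $F\colon C\to D$ in $W$,
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} the codiagonal $\nabla F\colon D\amalg_CD\to D$ lies in $W$;
\item\label{H2} all homs $F_{x,y}$ lie in $W$;
\item\label{H3} if $C$ is empty, then so is $D$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:hereditary}
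The equivalences of a non-trivial theory form a hereditary class.
\end{lemma}

\begin{proof}
If $F$ is a $\cT$-equivalence, then so is its cobase change $D\to D\amalg_CD$, and hence so is the retraction $\nabla F$ of the latter. Condition \ref{H2} holds because $\Lambda(F_{x,y})$ is a hom of $\Lambda F$.

Suppose that $\emptyset\to D$ is a $\cT$-equivalence with $D$ non-empty. Then so is its retract $\emptyset\to*$. Thus every $Z\in\cT$ has a contractible anima of objects. The same holds for all iterated hom-categories of $Z$, since they lie in $\cT$. So the anima of $k$-arrows of $Z$ is contractible for all $k$. This means that $Z\simeq*$, and $\cT$ is trivial.
\end{proof}

\section{Condensation}

\begin{definition}
Let $v,w$ be objects of an $\infty$-category $D$. We always call $v$ a \emph{$0$-condensate} of $w$. We call $v$ an \emph{$(r+1)$-condensate} of $w$ if there are arrows $i\colon v\to w$ and $p\colon w\to v$ such that $\id_v$ is an $r$-condensate of $pi$ in $D(v,v)$.

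A functor $F$ is \emph{$\infty$-dense} if, for every iterated hom $G\colon A\to B$ of $F$ and every $r$, each object of $B$ is an $r$-condensate of some $Ga$.
\end{definition}

The object $a$ may depend on $r$. Being an $r$-condensate is preserved by all functors, and it is unaffected by reversing the $1$-arrows of $D$. A retract is an $r$-condensate for every $r$. The homs of an $\infty$-dense functor are $\infty$-dense.

\subsection{Condensation and codiagonals}

We do not need to compute the hom-categories of a pushout. The following observation is enough.

\begin{lemma}\label{lem:cross}
Let $F\colon C\to D$ be a functor, and let $j_1,j_2\colon D\to D\amalg_CD$ be the two inclusions. For every arrow $q\colon j_1v\to j_2v$, the arrow $(\nabla F)(q)\colon v\to v$ factors through an object of the form $Fw$.
\end{lemma}

\begin{proof}
Let $I(a,b)\subseteq D(a,b)$ be the full subcategory of arrows that factor through some $Fw$. These arrows form a two-sided ideal. Hence the composition of $D$ defines an $\infty$-category $Q$ with objects $(a,s)\in D^\simeq\times\{1,2\}$ and
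\[
  Q\bigl((a,s),(b,t)\bigr)=
  \begin{cases} D(a,b)&\text{if }s=t,\\ I(a,b)&\text{if }s\neq t.\end{cases}
\]
The projection $\pi\colon Q\to D$ has two sections $k_1,k_2$. Over the full subcategory of $D$ spanned by the objects $Fw$, the functor $\pi$ is fully faithful and surjective on objects, so it is an equivalence there. Therefore $k_1F\simeq k_2F$ over $D$. It follows that $\nabla F$ factors through $\pi$, by a functor that sends $j_sv$ to $(v,s)$. In particular $(\nabla F)(q)$ lies in $I(v,v)$.
\end{proof}

\begin{proposition}\label{prop:dense}
Every member of a hereditary class is $\infty$-dense.
\end{proposition}

\begin{proof}
Let $W$ be hereditary. By \ref{H2}, it suffices to prove the following for each $r$: for all $F\colon C\to D$ in $W$, every $v\in D$ is an $r$-condensate of some $Fw$.

For $r=0$ this is \ref{H3}. Assume it for $r$. By \ref{H1} and \ref{H2}, the functor
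\[
  (D\amalg_CD)(j_1v,j_2v)\longrightarrow D(v,v)
\]
lies in $W$. So $\id_v$ is an $r$-condensate of $(\nabla F)(q)$ for some $q$. By Lemma \ref{lem:cross} we can write $(\nabla F)(q)\simeq pi$ with $i\colon v\to Fw$ and $p\colon Fw\to v$. Thus $v$ is an $(r+1)$-condensate of $Fw$.
\end{proof}

\subsection{Condensation and presheaves}

We next show that $\infty$-dense functors are inverted by every $P_n$, beginning with $n=0$.

\begin{proposition}\label{prop:base}
If $F\colon C\to D$ is $\infty$-dense, then $|F|$ is an equivalence.
\end{proposition}

\begin{proof}
We show by induction on $k\geq-1$ that $\tau_{\leq k}|F|$ is an equivalence for all $\infty$-dense $F$. For $k=-1$, this says that $C$ is non-empty if $D$ is, which holds by definition.

For $k\geq0$, let $h_kC$ be the category obtained by applying $\tau_{\leq k-1}|{-}|$ to the hom-categories of $C$. A $k$-truncated anima has $(k-1)$-truncated path spaces, so $\tau_{\leq k}|C|\simeq\tau_{\leq k}|h_kC|$. By induction, $h_kF$ is fully faithful.

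If $v$ is a $2$-condensate of $Fw$, then $\id_v$ and $pi$ are joined by a $2$-arrow, so they agree in $h_kD$. Hence every object of $h_kD$ is a retract of an object in the image. Restriction along $h_kF$ is therefore an equivalence on functors into any idempotent complete category \cite[\S5.1.4]{HTT}. This applies to all animae, so $|h_kF|$ is an equivalence.
\end{proof}

A retract of an equivalence is an equivalence. The next lemma is the analogue for condensates. Let $\Arr$ be the arrow category of $\Ci$, enriched in $\Ci$ by means of the cartesian closed structure. Its objects are functors and its $1$-arrows are commutative squares.

\begin{lemma}\label{lem:arr}
Let $\alpha\colon X\to Y$ be a functor which, for every $r$, is an $r$-condensate in $\Arr$ of some equivalence. Then $\alpha$ is $\infty$-dense.
\end{lemma}

\begin{proof}
Let $r\geq1$, and let $\alpha$ be an $(r+1)$-condensate of an equivalence $\beta$. We prove:
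\begin{enumerate}[label=(\roman*)]
\item every $y\in Y$ is an $r$-condensate of an object in the image of $\alpha$;
\item every hom $\alpha_{a,b}$ is an $r$-condensate in $\Arr$ of an equivalence.
\end{enumerate}
By (ii), the hypothesis of the lemma passes to all iterated homs of $\alpha$, and then (i) gives the conclusion.

Choose squares $i\colon\alpha\to\beta$ and $p\colon\beta\to\alpha$ such that $\id_\alpha$ is an $r$-condensate of $e=pi$. We use the same letter for a square and for its two components.

For (i), evaluation at $y$ is a functor $\Arr(\alpha,\alpha)\to Y$. So $y$ is an $r$-condensate of $piy$. Since $\beta$ is an equivalence, $iy\simeq\beta z$ for some $z$, and thus $piy\simeq\alpha pz$.

For (ii), choose $s\colon\id_\alpha\to e$ and $t\colon e\to\id_\alpha$ such that the identity of $\id_\alpha$ is an $(r-1)$-condensate of $ts$. Consider the squares
\begin{align*}
  i'&\colon\alpha_{a,b}\to\beta_{ia,ib}, & f&\mapsto i(f),\\
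  p'&\colon\beta_{ia,ib}\to\alpha_{a,b}, & g&\mapsto t_b\circ p(g)\circ s_a .
\end{align*}
Here we display the components on the sources; on the targets one replaces $a,b$ by $\alpha a,\alpha b$. Postcomposition with components at $b$ and $\alpha b$ defines a functor
\[
  H\colon\Arr(\alpha,\alpha)(\id_\alpha,\id_\alpha)\longrightarrow\Arr(\alpha_{a,b},\alpha_{a,b})
\]
which sends the identity to the identity.

Naturality of $s$ gives an equivalence $e(f)\circ s_a\simeq s_b\circ f$ of functors of $f$. It is compatible with $\alpha$, because $s$ is a map $\alpha\times[1]\to\alpha$ in the arrow category. Hence $p'i'\simeq H(ts)$. Applying $H$ shows that the identity of $\alpha_{a,b}$ is an $(r-1)$-condensate of $p'i'$. So $\alpha_{a,b}$ is an $r$-condensate of the equivalence $\beta_{ia,ib}$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $Q\colon\Ci\to\cV$ be a symmetric monoidal left adjoint to a presentably symmetric monoidal category. Assume that its right adjoint $\Gamma$ is conservative and that $Q$ inverts the $\infty$-dense functors. Then $C\mapsto\PSh_\cV(Q_*C)$ also inverts the $\infty$-dense functors.
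\end{proposition}

\begin{proof}
Let $F\colon C\to D$ be $\infty$-dense, and put $G=Q_*F$. The homs of $F$ are inverted by $Q$, so $G$ is fully faithful. By \ref{E2}, so is $G_!$. It remains to show that the right adjoint $G^*$ is conservative.

Let $\phi\colon X\to Y$ be a map of presheaves on $Q_*D$ which is invertible at all objects $Fw$. Apply the lax monoidal functor $\Gamma$ and restrict along $D\to\Gamma_*Q_*D$. The result is a map of $\Ci$-valued presheaves on $D$, that is, an enriched functor
\[
  D^{\mathrm{op}}\to\Arr,\qquad v\mapsto\Gamma(\phi_v).
\]
It sends each $Fw$ to an equivalence. Since $F$ is $\infty$-dense, every $\Gamma(\phi_v)$ satisfies the hypothesis of Lemma \ref{lem:arr}. So $\Gamma(\phi_v)$ is $\infty$-dense, and hence inverted by $Q$.

Objects in the image of $\Gamma$ are local with respect to all maps inverted by $Q$. This applies to the source and target of $\Gamma(\phi_v)$, which is therefore an equivalence. As $\Gamma$ is conservative, $\phi_v$ is invertible for all $v$.
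\end{proof}

\section{The terminal theory}

\begin{theorem}\label{thm:morita}
For a functor $F$ of $\infty$-categories, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ belongs to a hereditary class.
\item $F$ is $\infty$-dense.
\item $F$ is a Morita equivalence.
\end{enumerate}
Thus the Morita equivalences form the largest hereditary class.
\end{theorem}

\begin{proof}
Proposition \ref{prop:dense} shows that (a) implies (b). By Proposition \ref{prop:base}, $P_0$ inverts all $\infty$-dense functors. If $P_n$ does, then so does $P_{n+1}$, by Lemma \ref{lem:P} and Proposition \ref{prop:step}. So (b) implies (c).

Finally, the Morita equivalences are hereditary. They satisfy \ref{H1} because each $P_n$ preserves pushouts, \ref{H2} by Lemma \ref{lem:P}, and \ref{H3} because they are inverted by $P_0$.
\end{proof}

Condition (a) is condition (2) of Theorem \ref{thm:A}: consider the closure of $\{F\}$ under codiagonals and homs.

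\begin{definition}
We write $\Ci^M\subseteq\Ci$ for the full subcategory of objects that are local with respect to all Morita equivalences.
\end{definition}

\begin{theorem}\label{thm:terminal}
The subcategory $\Ci^M$ is a non-trivial theory. It is presentable, and its reflector preserves finite products and inverts exactly the Morita equivalences. Every non-trivial theory contains $\Ci^M$, and the inclusion $\Ci^M\subseteq\Ci^L$ is strict.
\end{theorem}

\begin{proof}
The Morita equivalences are the maps inverted by the colimit-preserving functor $(P_n)_n\colon\Ci\to\prod_n\cV_n$ between presentable categories. By \cite[Propositions 5.5.4.15 and 5.5.4.16]{HTT}, they are exactly the equivalences of an accessible localization. They are stable under products with any object, because the $P_n$ are symmetric monoidal. Hence the reflector preserves finite products.

The $\infty$-dense functors are closed under homs and suspension. So $\Ci^M$ is a theory by Lemma \ref{lem:criterion}. It is non-trivial, since $\emptyset\to*$ is not a Morita equivalence.

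Let $\cT$ be a non-trivial theory. By Lemma \ref{lem:hereditary} and Theorem \ref{thm:morita}, every $\cT$-equivalence is a Morita equivalence. Hence $\Ci^M\subseteq\cT$.

The walking idempotent is finite-dimensional, so it lies in $\Ci^L$. Its inclusion into its idempotent completion is $\infty$-dense and has no retraction. So it does not lie in $\Ci^M$.
\end{proof}

This proves Theorem \ref{thm:A}.

\begin{remark}
Theorem \ref{thm:morita} also applies to invariants that are not localizations. Let $T\colon\Ci\to\mathcal X$ be any functor that preserves pushouts, and suppose that $T$ inverts the homs of $F$ whenever it inverts $F$. Then either $T$ inverts $\emptyset\to*$, or it inverts only Morita equivalences.
\end{remark}

\subsection{What all theories have in common}

Call an $\infty$-category \emph{loop-free} if the following holds in it and in all its iterated hom-categories: the endomorphism category of each object is terminal, and two objects with arrows in both directions are isomorphic. Examples are the objects of $\Theta$, the orientals and the lax cubes.

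\begin{corollary}\label{cor:contains}
Every non-trivial theory contains
\begin{enumerate}[label=(\alph*)]
\item all animae, and more generally all $\Gamma_nN$ with $N\in\cV_n$;
\item all idempotent complete $1$-categories;
\item all finite-dimensional loop-free $\infty$-categories.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to treat $\Ci^M$. Part (a) holds by adjunction. If $F$ is a Morita equivalence, then $L_1F$ is fully faithful by Lemma \ref{lem:P}. Moreover every object of its target is a retract of an object in its image, as in the proof of Proposition \ref{prop:base}. This gives (b).

For (c) we use induction on the dimension, starting from (a). Let $Z$ be loop-free with hom-categories in $\Ci^M$. Then the unit $Z\to\Lambda Z$ is fully faithful. Let $v\in\Lambda Z$. For each $r\geq1$, it is an $r$-condensate of some $w_r\in Z$. Any two of the $w_r$ admit arrows in both directions, so all are isomorphic to one object $w$.

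Let $Y\subseteq\Lambda Z$ be the full subcategory on $v$ and $w$. The functor $w\colon *\to Y$ is fully faithful and $\infty$-dense. By two-out-of-three, $Y\to*$ is a Morita equivalence, and hence so are its homs. The hom-categories of $Y$ are local, so they are terminal. Thus $v\simeq w$, and the unit is an equivalence.
\end{proof}

\begin{corollary}\label{cor:finite}
A functor $F$ between $d$-categories is a Morita equivalence if and only if $P_dF$ is invertible. These functors form the largest hereditary class of functors between $d$-categories.
\end{corollary}

\begin{proof}
For $e\leq d$, let $W_e$ be the class of functors between $e$-categories that $P_e$ inverts. It is closed under codiagonals. The homs of its members lie in $W_{e-1}$ if $e\geq1$, and in $W_0$ if $e=0$. If $\emptyset\to D$ were in $W_e$ with $D$ non-empty, then $\emptyset\to*$ would be as well. The unit of $\cV_e$ would then be initial, which it is not. So $\bigcup_{e\leq d}W_e$ is hereditary, and both claims follow from Theorem \ref{thm:morita}.
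\end{proof}

\subsection{A fixed point of Cauchy complete enrichment}

Put $\cM=\Ci^M$. By Theorem \ref{thm:terminal} it is presentable and cartesian closed. An $\cM$-category is an $\infty$-category whose hom-categories lie in $\cM$. We call it \emph{Cauchy complete} if it is local with respect to all $\cM$-functors that induce an equivalence on $\PSh_\cM$.

\begin{theorem}\label{thm:fixed}
An $\infty$-category lies in $\cM$ if and only if it is a Cauchy complete $\cM$-category.
\end{theorem}

\begin{proof}
Objects of $\cM$ are $\cM$-categories, because $\cM$ is a theory. Let $\Lambda$ be its reflector. The $\cM$-categories are reflective in $\Ci$, with unit $C\to\Lambda_*C$. This unit is surjective on objects and its homs are $\infty$-dense, so it is a Morita equivalence. Hence an $\cM$-category lies in $\cM$ if and only if it is local for the Morita equivalences between $\cM$-categories.

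It remains to see that these are exactly the functors inverted by $\PSh_\cM$. One inclusion is Proposition \ref{prop:step} for $Q=\Lambda$. For the other, $P_n$ factors through a symmetric monoidal left adjoint $\cM\to\cV_n$. So \ref{E3} gives $P_{n+1}F\simeq\cV_n\otimes_\cM\PSh_\cM(F)$ for every $\cM$-functor $F$. If $\PSh_\cM(F)$ is invertible, then so is $P_nF$ for all $n\geq1$. In particular $L_1F$ becomes an equivalence after idempotent completion, so $P_0F$ is invertible too.
\end{proof}

\section{Invertibility between the two ends}

\subsection{Universal properties of $\Ci^\coind$ and $\Ci^L$}\label{sec:known}

\begin{proposition}
$\Ci^\coind$ is the smallest theory whose unit maps are surjective on objects.
\end{proposition}

\begin{proof}
It has this property by \ref{R2}. In any theory $\cT$, the homs of a unit map are unit maps. So if the unit maps are surjective on objects, they are $\infty$-surjective. For $Z\in\Ci^\coind$, the unit $Z\to\Lambda Z$ then has a retraction by \ref{R2}. Hence $Z\in\cT$.
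\end{proof}

Fix a non-principal ultrafilter $\cU$ on $\NN$. The \emph{ultrapower} of $C$ is $C^\cU=\colim_{S\in\cU}\prod_SC$. A theory is \emph{elementary} if it inverts $F$ whenever it inverts $F^\cU$.

\begin{proposition}\label{prop:ultra}
For a functor $F\colon C\to D$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ is an $L$-equivalence.
\item $F^\cU$ is an $L_\coind$-equivalence.
\item $F^\cU$ is an $L$-equivalence.
\end{enumerate}
Hence $\Ci^L$ is the largest elementary theory contained in $\Ci^\coind$.
\end{proposition}

\begin{proof}
A \emph{problem} $\pi$ for $F$ consists of parallel $(k-1)$-arrows $x,y$ of $C$ and a $k$-arrow $f\colon Fx\to Fy$, for some $k\geq0$. Let $S_n(\pi)$ be the anima of $k$-arrows $f'\colon x\to y$ together with a map $\Sigma^kE^{(n+1)}\to D$ that witnesses an $n$-isomorphism $Ff'\to f$. These animae form a tower. By \ref{R1}--\ref{R3}, $F$ is an $L$-equivalence if and only if all $S_n(\pi)$ are non-empty. It is an $L_\coind$-equivalence if and only if all $\lim_nS_n(\pi)$ are non-empty.

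The anima of problems in dimension $k$, and the animae $S_n$, are finite limits of animae of maps out of compact objects. Their formation therefore commutes with ultrapowers. So every problem $\pi$ for $F^\cU$ is represented by a sequence $(\pi_m)$ of problems for $F$, and $S_n(\pi)$ is the ultraproduct of the $S_n(\pi_m)$.

Assume (a), and choose a point of $S_m(\pi_m)$ for each $m$. These points define a point in the limit of the tower $n\mapsto\prod_mS_{\min(n,m)}(\pi_m)$. Since $\cU$ is non-principal, this tower maps to the tower $n\mapsto S_n(\pi)$. This proves (b). Clearly (b) implies (c). Taking constant sequences shows that (c) implies (a), because an ultrapower of the empty anima is empty.

The implication from (c) to (a) says that $\Ci^L$ is elementary. The implication from (a) to (b) shows that every elementary theory contained in $\Ci^\coind$ inverts all $L$-equivalences.
\end{proof}

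An $r$-condensate is also witnessed by a finite cell complex, so the argument with constant sequences shows that $\Ci^M$ is elementary. Thus every non-trivial elementary theory that inverts the $\infty$-surjections lies between $\Ci^M$ and $\Ci^L$, and both bounds are attained.

\subsection{The $\omega$-completion}

For an $\infty$-category $C$, put $C^{0}=C$, and let $C^{m+1}$ be the localization of $C^m$ at all its $\omega$-isomorphisms.

\begin{theorem}\label{thm:height}
The functor $C\to\colim_{m\in\NN}C^m$ is the reflection of $C$ into $\Ci^\omega$. There is an $\infty$-category $C$ for which no $C^m$ is $\omega$-complete.
\end{theorem}

The example comes from a monoid in which inverses are nested arbitrarily deeply. This is analogous to the inversion height of free skew fields \cite{Reu}.

\begin{construction}
Let $B$ be the monoid with generators $a_i,b_i,u_i,u_i^{-1}$ for $i\geq1$ and relations
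\[
  u_iu_i^{-1}=1,\qquad u_i^{-1}u_i=1,\qquad a_iu_i^{-1}b_i=u_{i+1}.
\]
For $m\geq0$, let $A_m\subseteq B$ be the submonoid generated by all $a_i$ and $b_i$, by $u_1^{\pm1},\dots,u_m^{\pm1}$, and by $u_{m+1}$.
\end{construction}

\begin{lemma}\label{lem:monoid}
We have $u_{m+1}^{-1}\notin A_m$. If an element of $A_m$ is invertible in $B$, then its inverse lies in $A_{m+1}$.
\end{lemma}

\begin{proof}
Read the relations as rewriting rules from left to right. They shorten words, and their only overlaps are $u_iu_i^{-1}u_i$ and $u_i^{-1}u_iu_i^{-1}$, which resolve. So each element has a unique reduced word. The rules send words in the listed generators of $A_m$ to such words. Hence the reduced word of an element of $A_m$ contains only these generators. This gives the first claim.

A letter $b_i$ occurs only at the end of a left-hand side. So a reduced prefix ending in $b_i$ survives multiplication on the right, and a reduced word containing $b_i$ has no right inverse. Symmetrically, a reduced word containing $a_i$ has no left inverse. An element of $A_m$ that is invertible in $B$ is therefore a word in $u_1^{\pm1},\dots,u_m^{\pm1},u_{m+1}$.
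\end{proof}

We now attach to $B$ a sequence of endomorphisms that converges to the identity. For this we use the complex $V$ of \cite[\S5.5]{ORW}. It has objects $*,0,1,2,\dots$ and consists of one copy of $E^{(n+1)}$ for each $n$, witnessing an $n$-isomorphism $n\to*$. It is the union of finite subcomplexes $V^{(d)}$ containing $*$, each of which is a retract of $V$.

\begin{construction}
View $B$ as a category with one object $o$. Let $\widehat B$ be the pushout of $\Sigma V\leftarrow\Sigma\{*\}\to B$, where the second functor selects $\id_o$. Thus $\widehat B$ is obtained from $B$ by attaching cells. It has endomorphisms $\gamma_n$ of $o$ and $n$-invertible $2$-arrows $\gamma_n\to\id_o$. Put $N=\widehat B(o,o)$.
\end{construction}

\begin{lemma}\label{lem:hat}
The $\infty$-category $\widehat B$ is $\omega$-complete. The monoid of isomorphism classes of objects of $N$ is a disjoint union $B\amalg I$. Here $I$ is a two-sided ideal which contains all $\gamma_n$ and no invertible element.
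\end{lemma}

\begin{proof}
For the first claim we argue as \cite{ORW} do for $V$. Replacing $V$ by $V^{(d)}$ exhibits $\widehat B$ as a sequential colimit of finite-dimensional retracts. An $\omega$-isomorphism $f$ comes from an arrow $f'$ in one of them. The retraction sends $f$ to $f'$, so $f'$ is an $\omega$-isomorphism. By \ref{R4} it is invertible, and hence so is $f$.

Let $N'\subseteq N$ be the full subcategory of composites of the $\gamma_n$ and elements of $B$. It defines a one-object $\infty$-category whose functor to $\widehat B$ has fully faithful homs. This functor has a section over $B$ and the $\gamma_n$, and the section extends over all cells of dimension at least $2$. So $N'=N$. The monoid $B$ embeds, because $V\to*$ induces a retraction $\widehat B\to B$.

Let $I$ consist of the composites that involve some $\gamma_n$. Consider the $\infty$-category of iterated spans of finite sets. Its functor to $*$ is $\infty$-surjective, so functors into it extend along cell attachments \cite[\S5.2]{ORW}. Hence $\widehat B$ maps to it in such a way that $B$ goes to the identity of the one-point set and each $\gamma_n$ goes to the empty span. All of $I$ then goes to the empty span. So $I$ is disjoint from $B$ and contains no invertible element.
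\end{proof}

For a subset $A\subseteq B$, let $N_A\subseteq N$ be the full subcategory on $A\amalg I$. Each $b\in B$ receives $n$-isomorphisms $b\gamma_n\to b$. So $N_A\to N$ is an $L$-equivalence by \ref{R3}. If $A$ is a submonoid, let $C_A$ be the $\infty$-category with one object $o$ and endomorphisms $N_A$. Then $C_A\to\widehat B$ is an $L$-equivalence with fully faithful homs.

\begin{proof}[Proof of Theorem \ref{thm:height}]
Every $\omega$-complete $\infty$-category is local for each $C^m\to C^{m+1}$. So the maps from $C^m$ to the colimit $C^\infty$ are $L_\omega$-equivalences, and hence $L$-equivalences. An $\omega$-isomorphism of $C^\infty$ comes from an arrow of some $C^m$. By \ref{R4} that arrow is an $\omega$-isomorphism, so it becomes invertible in $C^{m+1}$. Thus $C^\infty$ is $\omega$-complete.

Now take $C=C_{A_0}$. Since $\widehat B$ is $\omega$-complete, $C\to\widehat B$ extends to $L$-equivalences $C^m\to\widehat B$. By \ref{R4}, the $\omega$-isomorphisms of $C^m$ are exactly the arrows that become invertible in $\widehat B$. We prove two claims by induction on $m$; both are clear for $m=0$.

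First, $C^m\to\widehat B$ factors through $C_{A_m}$, compatibly with the object $o$. For the induction step we must show that $C^m\to C_{A_m}\to C_{A_{m+1}}$ inverts every $\omega$-isomorphism. In dimension at least $2$, this holds because $C_{A_{m+1}}\to\widehat B$ has fully faithful homs. In dimension $1$, it follows from Lemmas \ref{lem:monoid} and \ref{lem:hat}.

Second, $u_{m+1}$ lifts to an endomorphism of $o$ in $C^m$. Indeed, a lift of $u_m$ to $C^{m-1}$ is an $\omega$-isomorphism, so it becomes invertible in $C^m$. Then $u_m^{-1}$ lifts to $C^m$, and hence so does $u_{m+1}=a_mu_m^{-1}b_m$.

The lift of $u_{m+1}$ is an $\omega$-isomorphism of $C^m$. It is not invertible, by the first claim and because $u_{m+1}^{-1}\notin A_m\amalg I$.
\end{proof}

\begin{theorem}\label{thm:omega}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is an $L_\omega$-equivalence which is not $\infty$-surjective up to $\omega$-isomorphisms, and which has a hom that is not an $L_\omega$-equivalence.
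\item There is a functor which is $\infty$-surjective up to $\omega$-isomorphisms but is not an $L_\omega$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following observation twice. Let $X\to Y\to Z$ be functors with $X$ and $Z$ both $\omega$-complete. If $X\to Y$ is an $L_\omega$-equivalence, then it has a retraction over $Z$.

(a) Take $C=C_{A_0}$ and the $L_\omega$-equivalence $C\to C^1$. We saw that $u_1^{-1}$ lifts to an object $g$ of $C^1(o,o)$. An $\omega$-isomorphism from an arrow of $C$ to $g$ would become invertible in $\widehat B$. This is impossible, since $u_1^{-1}\notin A_0\amalg I$. For the same reason, $N_{A_0}\to C^1(o,o)$ has no retraction over $N$. Both $N$ and its full subcategory $N_{A_0}$ are $\omega$-complete, so this hom is not an $L_\omega$-equivalence.

(b) Let $D$ have objects $0,1$ and hom-categories
\[
  D(0,0)=N_{\{1\}},\qquad D(1,0)=N_\emptyset,\qquad D(0,1)=D(1,1)=N .
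\]
Its composition is that of $N$, which is well defined because $I$ is an ideal. The functor $D\to\widehat B$ is an $L$-equivalence by \ref{R3}. So the unit of $N$, viewed as an arrow $e\colon0\to1$, is an $\omega$-isomorphism. Hence the inclusion $C_{\{1\}}\to D$ of the full subcategory on $0$ is $\infty$-surjective up to $\omega$-isomorphisms.

By Lemma \ref{lem:hat}, $C_{\{1\}}\to\widehat B$ is conservative, so $C_{\{1\}}$ is $\omega$-complete. If the inclusion were an $L_\omega$-equivalence, it would have a retraction $\rho$ over $\widehat B$, and $\rho(e)$ would be invertible. View $a_1$ as an arrow $0\to1$ of $D$. Then $\rho(e)^{-1}\rho(a_1)$ would be an object of $N_{\{1\}}$ isomorphic to $a_1$. This contradicts Lemma \ref{lem:hat}.
\end{proof}

A class defined by imposing one condition on all iterated homs of a functor is closed under homs. So part (a) rules out every description of the $L_\omega$-equivalences of the kind given in \ref{R2} and \ref{R3}.

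\subsection{Open questions}

We have determined the ends of the poset of theories, but not the whole poset.

\begin{question}
Can the elementary theories between $\Ci^M$ and $\Ci^L$ be classified?
\end{question}

\begin{question}
Let $\Cat_d^M$ be the localization of $\Cat_d$ at the Morita equivalences. The functors $L_d$ induce a conservative functor $\Ci^M\to\lim_d\Cat^M_d$. Is it fully faithful, and what is its image? The argument of \cite{ORW} for $\Ci^L$ does not apply directly, because splitting idempotents adds objects.
\end{question}

\end{document}
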